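# A square-root threshold for scheduling with multiple resource constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-resource constraint scheduling asks for a shortest non-preemptive schedule of jobs that share $d$ renewable resources. Garey and Graham showed in 1975 that list scheduling is a $(d+1)$-approximation, and the best known ratio has remained linear in $d$. For fixed $d$, the known lower bound is $\Omega(\log d)$, inherited from vector bin packing. We present an $O(\sqrt d)$-approximation that runs in polynomial time for every fixed $d$. It also handles moldable jobs, and for these we prove that $\Theta(\sqrt d)$ is the best possible ratio unless $\mathrm P=\mathrm{NP}$. For rigid jobs, we raise the lower bound from logarithmic to $d^{\Omega(1)}$.

## 1 Introduction

An instance $I$ of *multi-resource constraint scheduling* consists of $d$ renewable resources, each of capacity $1$, and a set $\mathcal J$ of $n$ jobs. Every job comes with an explicit list of *modes*. A mode $\mu$ has a rational processing time $p(\mu)>0$ and a rational demand vector $r(\mu)\in[0,1]^d$. Jobs of this kind are called *moldable*, and a job with a single mode is *rigid*.

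A schedule selects a mode $\mu_j$ and a starting time $\sigma(j)\ge0$ for every job. It is feasible if, entry by entry,
$$\sum_{j:\ t\in[\sigma(j),\,\sigma(j)+p(\mu_j))} r(\mu_j)\le \mathbf 1\qquad\text{for all } t .$$
The sum is the *load* at time $t$. The goal is to minimize the makespan, the time at which the last job ends. We write $\mathrm{OPT}$ for the optimum, $p_{\max}$ for the largest processing time, and $|I|$ for the binary encoding length. A limit of $m$ machines is one more resource, of which every mode demands $1/m$.

The problem models, for example, jobs that compete for cores, memory and bandwidth at once. It contains single resource constraint scheduling ($d=2$, counting the machines) and vector bin packing (rigid jobs of unit length).

For one resource and machines, Jansen and Rau [16] matched the lower bound $3/2$ up to $\varepsilon$, and they asked about moldable jobs. For a general fixed $d$, the gap has been exponential. To our knowledge, no ratio $o(d)$ was known, and no lower bound beyond $\Omega(\log d)$ [21]. We improve both sides, and for moldable jobs we close the gap up to a constant factor.

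**Theorem 1.** *There is a deterministic algorithm for multi-resource constraint scheduling of moldable jobs with approximation ratio $O(\sqrt d)$ and running time $|I|^{O(\sqrt d)}$. More generally, for every integer $1\le H\le\lceil\sqrt d\rceil$, the ratio $O(d/H)$ can be achieved in time $|I|^{O(H)}$. All hidden constants are absolute.*

The matching lower bound holds even with an additive term. Hence the asymptotic approximation schemes known for one resource [15, 16] have no counterpart here.

**Theorem 2.** *Fix $d\ge8$, $\alpha<\sqrt d/32$ and $\beta\ge0$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm for moldable jobs and $d$ resources always achieves makespan at most $\alpha\,\mathrm{OPT}+\beta\,p_{\max}$.*

Rigid jobs of equal length admit the ratio $O(\log d)$ [4, 7]. With different lengths, the ratio becomes polynomial in $d$.

**Theorem 3.** *There is a constant $c>0$ such that the following holds for every sufficiently large fixed $d$ and every $\beta\ge0$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm for rigid jobs and $d$ resources always achieves makespan at most $d^{c}\,\mathrm{OPT}+\beta\,p_{\max}$.*

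As a by-product, we obtain bounds for *scheduling with conflicts*. There, rigid jobs run on $m$ identical machines, and jobs that are adjacent in a given graph must not overlap in time.

**Corollary 4.** *For fixed $m$, scheduling with conflicts has a polynomial-time $O(\sqrt m)$-approximation. For large fixed $m$, it has no $m^{\Omega(1)}$-approximation unless $\mathrm P=\mathrm{NP}$.*

The constant in Theorem 1 is large, so the improvement over list scheduling concerns large $d$. The exponent $c$ in Theorem 3 is small, and we do not determine the optimal exponent for rigid jobs.

#### Methodology and Organization of this Paper

Section 2 proves Theorem 1. The algorithm repeatedly extracts a partial schedule that does a lot of work per unit of time. For jobs that need more than half of some resource, it chooses one job and recursively fills the time next to it. Suppose the recursion aims at $h$ parallel jobs. The jobs it takes at one depth lower the average parallelism available in an optimal schedule by at most $h$. Therefore, it succeeds if that parallelism is about $h^2$, which explains the square root. The other jobs are placed with a potential function, and job weights that are doubled when necessary control the choice of modes.

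Section 3 proves Theorem 2. The jobs have $K=\Theta(d)$ very different lengths, and in the yes-case all lengths run in parallel. In the no-case, the chance that a job fits next to $h$ longer jobs decays like the survival probability of a critical branching process.

This construction needs modes to record earlier choices. Section 4 replaces it by a recursion on rigid jobs that gains a constant factor whenever the number of lengths doubles. Section 5 proves the covering lemma used by both reductions.

We build on several known ideas. Recursive greedy algorithms were developed for Steiner and orienteering problems [6, 8], and weight doubling is familiar from set cover [5]. Composing covering instances along a tree, with a branching-process analysis, is due to Halperin and Krauthgamer [14]. The covering lemma is a variant of the reductions of Lund and Yannakakis [17] and Feige [11].

#### Related Work

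Garey and Graham [12] proved the ratio $d+1$ for list scheduling of rigid jobs. For one resource and $m$ machines their ratio is $3-3/m$. It was improved to $2+\varepsilon$ by Niemeier and Wiese [18] and to $3/2+\varepsilon$ by Jansen and Rau [16]. Resource-dependent processing times with one resource were studied by Grigoriev et al. [13], and Jansen et al. [15] gave an AFPTAS.

For moldable jobs with $d$ resources, Sun et al. [22] obtained the ratio $2d$. Perotin et al. [19] obtained $d+O(\sqrt d)$, assuming that speedups are at most linear. Theorem 1 needs no such assumption, and the instances in Theorem 2 do not satisfy it. Das and Sun [9] prove lower bounds in the presence of precedence constraints, which we do not use.

For vector bin packing with fixed $d$, Chekuri and Khanna [7] gave the ratio $O(\log d)$, and Bansal et al. [4] gave the asymptotic ratio $\ln d+O(1)$. Sandeep [21] proved the lower bound $\Omega(\log d)$, also by encoding a covering problem in few dimensions. If $d$ is part of the input, the ratio $d^{1-\varepsilon}$ is already hard to achieve (see [7, 21]). So the running time in Theorem 1 cannot be made polynomial in $d$.

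Small demands are known to permit ratios sublinear in $d$ in vector bin packing [2], and Azar, Das and Sun [3] recently studied our rigid problem with small demands. Lemma 7 is a bound of this familiar kind. The main difficulty lies with demands close to the capacity. For scheduling with conflicts, the greedy algorithm has ratio $(m+1)/2$; see Even et al. [10].

## 2 An $O(\sqrt d)$-Approximation

In this section, we prove Theorem 1. We may assume that $H$ is a power of two. The symbol $\|\cdot\|$ denotes the Euclidean norm.

### 2.1 Simplifying the Input Instance

A schedule is *aligned* if every job starts at an integer multiple of its processing time.

**Lemma 5.** *A feasible schedule with makespan $M$ can be turned into a feasible aligned schedule with the same modes and makespan at most $2M$.*

*Proof.* Stretch the time axis by the factor $2$. A job of length $p$ now has a reserved interval of length $2p$, which contains an interval $[ip,(i+1)p)$ with integer $i$. Run the job there. ∎

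Round all processing times up to powers of two, which at most doubles the optimum. Let $T$ be the smallest power of two for which the rounded instance has an aligned schedule $\sigma^*$ within $[0,T)$. Then $T<8\,\mathrm{OPT}$. Any two job intervals of $\sigma^*$ are nested or disjoint.

The value $T$ lies between $P:=\max_j\min_{\mu\text{ of }j}p(\mu)$ and $4nP$. We try all $O(\log n)$ candidates and analyze the correct one. Modes longer than $T$ are deleted. A job that still has a mode with demand zero starts at time $0$ and is ignored from now on.

The *volume* of a mode is the vector $v(\mu):=p(\mu)r(\mu)$, and its *size* is $s(\mu):=4\|v(\mu)\|_1$. Let $s_j^*$ be the size of the mode of $j$ in $\sigma^*$. The total volume of $\sigma^*$ is at most $T$ in every entry, so
$$\sum_j s_j^*\le4dT. \tag{1}$$
A mode is *wide* if some entry of its demand exceeds $1/2$, and *narrow* otherwise. Wide modes satisfy $s(\mu)\ge2p(\mu)$.

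The algorithm maintains a weight $w_j>0$ for every job, and $w(\cdot)$ denotes the total weight of a set. A mode $\mu$ of $j$ is *affordable* if $s(\mu)\le w_j$. The job $j$ is *funded* if $s_j^*\le w_j$. This last notion appears only in the analysis.

A *block* of length $L$ is a feasible schedule of a nonempty set of jobs within $[0,L)$. It is *$h$-dense* if its jobs have total weight at least $hL$.

### 2.2 Scheduling Wide Jobs

**Lemma 6.** *Given $\mathcal U\subseteq\mathcal J$ and an integer $h\ge1$, there is a procedure with running time $|I|^{O(h)}$ that either returns an $h$-dense block of jobs from $\mathcal U$ or fails. If it fails, the funded jobs in $\mathcal U$ that are wide in $\sigma^*$ have total weight less than $h^2T$.*

*Proof.* We define a procedure $\mathrm{Dense}(h,b,\ell,\mathcal U)$, where $b\in[0,1]^d$ is a background load and $\ell$ is a bound on the processing times. It tries every job $j\in\mathcal U$ with every affordable wide mode $\mu$ such that $p:=p(\mu)\le\ell$ and $b+r(\mu)\le\mathbf 1$. One trial works as follows.

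1. Set $C:=\{j\}$.
2. While $w(C)<hp$, call $\mathrm{Dense}(h-1,\,b+r(\mu),\,p,\,\mathcal U\setminus C)$. If the call fails, abandon the trial. Otherwise, add the jobs of the returned block to $C$.
3. If the returned blocks have total length more than $2p$, discard all but the last one.
4. Run the remaining blocks one after another from time $0$, start $j$ at time $0$ as well, and return the resulting block.

The procedure fails if no trial returns a block. Since $w_j\ge2p$, it makes no recursive call for $h=1$. Each call makes at most $|I|^2$ direct recursive calls, which gives the running time.

**Claim.** *A returned block is $h$-dense, has length $L\le2\ell$, and stays feasible when $b$ is added to its load.*

*Proof.* We use induction on $h$. Feasibility is immediate. If no recursive call was made, then $L=p$ and $w_j\ge hp$.

Otherwise, the blocks before the last one have weight less than $(h-2)p$. They are $(h-1)$-dense, so their total length is less than $p$. The last block has length at most $2p$. If Step 3 discards anything, the last block is therefore longer than $p$. In all cases $L\le2p\le2\ell$.

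If $L=p$, nothing was discarded, and the weight is at least $hp$. If $L>p$, then $L$ is the total length of the remaining blocks, and the weight is at least $2p+(h-1)L\ge hL$. ◁

**Claim.** *Let $A$ be an interval of length $|A|\le\ell$. Let $Q\subseteq\mathcal U$ be a set of funded jobs that $\sigma^*$ runs in wide modes within $A$. Suppose that $b$ plus the load of $Q$ in $\sigma^*$ is at most $\mathbf 1$ throughout $A$. If $w(Q)\ge\binom{h+1}{2}|A|$, then $\mathrm{Dense}(h,b,\ell,\mathcal U)$ does not fail.*

*Proof.* We use induction on $h$. The inclusion-maximal intervals of jobs from $Q$ are disjoint. By averaging, one of them, say the interval $A'$ of job $j$, contains a set $Q'\subseteq Q$ with $w(Q')\ge\binom{h+1}{2}|A'|$.

Consider the trial for $j$ and its mode $\mu$ in $\sigma^*$, so that $p=|A'|$. For $h=1$, it succeeds at once. For $h>1$, we have $w(C)<hp$ whenever a recursive call is made, and hence
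$$w(Q'\setminus C)>\Big(\tbinom{h+1}{2}-h\Big)p=\tbinom h2|A'| .$$
In $\sigma^*$, the job $j\in C$ runs throughout $A'$. So $Q'\setminus C$ is feasible on top of the background $b+r(\mu)$. By induction, no recursive call fails, and the trial succeeds. ◁

The lemma follows by calling $\mathrm{Dense}(h,0,T,\mathcal U)$ and taking $A=[0,T)$, because $\binom{h+1}{2}\le h^2$. ∎

### 2.3 Scheduling Narrow Jobs

We first assume that the modes have been chosen.

**Lemma 7.** *Jobs in given narrow modes with total volume $V$ can be scheduled in polynomial time with makespan at most $9\|V\|+T$.*

*Proof.* Let $M$ be the smallest positive multiple of $T$ with $M\ge6\|V\|$. The jobs whose demand $r$ satisfies $\langle V,r\rangle>M/16$ have total processing time at most $16\|V\|^2/M\le3\|V\|$. We run them one after another at the end. It remains to place the other jobs in $[0,M)$.

Define $\psi(x):=\sum_{k}\max\{x_k-\frac12,0\}$. For $x\ge0$ and $r\in[0,\frac12]^d$,
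$$\psi(x+r)\le\psi(x)+2\langle x,r\rangle. \tag{2}$$
Indeed, if $x_k\ge\frac12$, the $k$-th term grows by $r_k\le2x_kr_k$. Otherwise, use $2x_kr_k-(x_k+r_k-\frac12)=2(\frac12-x_k)(\frac12-r_k)\ge0$.

We place the jobs in order of non-increasing processing time, each in an aligned interval. Let $x(t)$ be the current load and $\Phi:=\int_0^M\psi(x(t))\,dt$. We ensure that a job with volume $v$ raises $\Phi$ by at most $4\langle V,v\rangle/M$. Hence $\Phi\le4\|V\|^2/M\le M/9$ at all times.

Let the next job have length $p$ and demand $r$. The times with $\psi(x(t))>\frac14$ have measure at most $4M/9$. Since $\int\langle x(t),r\rangle\,dt\le\langle V,r\rangle$, the times with $\langle x(t),r\rangle>2\langle V,r\rangle/M$ have measure at most $M/2$. So some $t\in[0,M)$ is of neither kind.

All earlier jobs are aligned and at least as long as $p$. Thus $x$ is constant on the aligned interval of length $p$ around $t$, and we place the job there. By (2), $\Phi$ grows by at most $4p\langle V,r\rangle/M$, and
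$$\psi(x(t)+r)\le\tfrac14+4\langle V,r\rangle/M\le\tfrac12 .$$
Consequently, no entry of the new load exceeds $1$. The function $x$ has $O(n)$ breakpoints, so $t$ can be found in polynomial time. ∎

**Lemma 8.** *Given $\mathcal U\subseteq\mathcal J$ and an integer $h\ge1$, there is a polynomial-time procedure that either returns an $h$-dense block of jobs from $\mathcal U$ or fails. If it fails, the funded jobs in $\mathcal U$ that are narrow in $\sigma^*$ have total weight less than $300h^2T$.*

*Proof.* Start with $S=\emptyset$ and $V=0$, and scan $\mathcal U$. If the current job $j$ has an affordable narrow mode $\mu$ with $\|V+v(\mu)\|^2\le\|V\|^2+Tw_j$, add $j$ to $S$ and $v(\mu)$ to $V$. At the end, $\|V\|^2\le Tw(S)$.

If $w(S)\ge100h^2T$, then Lemma 7 schedules $S$ with makespan at most $9\sqrt{Tw(S)}+T\le w(S)/h$. We return this block. Otherwise, the procedure fails.

Let $Q$ be the set of funded jobs in $\mathcal U\setminus S$ that are narrow in $\sigma^*$, and let $v_j$ be the volume of $j\in Q$ in $\sigma^*$. We have $\|v_j\|^2\le\|v_j\|_\infty\|v_j\|_1\le Tw_j/8$. The job $j$ was rejected and $V$ only grows, so the final $V$ satisfies $2\langle V,v_j\rangle\ge\frac78Tw_j$.

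The sum $V_Q:=\sum_{j\in Q}v_j$ satisfies $\|V_Q\|_\infty\le T$ and $\|V_Q\|_1\le w(Q)/4$. Therefore,
$$\tfrac78Tw(Q)\le2\|V\|\,\|V_Q\|\le T\sqrt{w(S)\,w(Q)} .$$
This gives $w(Q)\le2w(S)$. In case of failure, $w(S)+w(Q)<300h^2T$. ∎

### 2.4 Summary of the Algorithm

For each candidate $T$, the algorithm performs the following steps. It returns the shortest schedule found.

*Step 1: Initialization.* Simplify the instance as in Section 2.1. Set $w_j$ to the smallest size $w_j^0$ of a mode of $j$.

*Step 2: Extracting blocks.* If $w(\mathcal J)>16dT$, give up this candidate. Otherwise, start with the empty schedule and run one stage for each $h=H,H/2,\dots,1$:

- Apply Lemmas 6 and 8 to the unscheduled jobs and append the returned blocks, one at a time, until both procedures fail. Let $\mathcal U_h$ be the set of remaining jobs.
- If $w(\mathcal U_h)>602h^2T$, double the weights of the jobs in $\mathcal U_h$, discard the schedule, and restart Step 2.

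*Step 3: Final step.* Give each job in $\mathcal U_1$ a mode of smallest size. Append the wide ones one after another and the narrow ones by Lemma 7.

**Claim.** *For the correct $T$, we always have $w(\mathcal J)\le16dT$.*

*Proof.* When weights are doubled, the funded jobs in $\mathcal U_h$ weigh less than $301h^2T$, by Lemmas 6 and 8. So at least half of the increase goes to unfunded jobs. Over the whole run, a job $j$ gains at most $2s_j^*-w_j^0$ from doublings at which it is unfunded. By (1),
$$w(\mathcal J)\le\sum_jw_j^0+2\sum_j(2s_j^*-w_j^0)\le16dT. \qquad ◁$$

Every restart doubles some weight. For each candidate, there are therefore $O(n\log(2+dT/\min_jw_j^0))$ restarts, and the running time is $|I|^{O(H)}$.

Consider the last run of Step 2 for the correct $T$. The blocks of stage $H$ have total length at most $16dT/H$. Those of a stage $h<H$ have total length at most $w(\mathcal U_{2h})/h\le2408hT$, which sums to $O(HT)$.

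Finally, $w(\mathcal U_1)\le602T$. Hence the total processing time of the wide jobs and the total volume of the narrow jobs in Step 3 are $O(T)$, and so is the time this step adds. The makespan is $O(d/H+H)\,T=O(d/H)\,\mathrm{OPT}$. This proves Theorem 1.

## 3 A Matching Lower Bound for Moldable Jobs

### 3.1 Preparing the Reductions

Both reductions start from the same covering problem. Define
$$g(y):=y-y^2/4\quad\text{for }0\le y\le2,\qquad g(y):=1\quad\text{for }y\ge2 .$$
This function is concave, non-decreasing and $1$-Lipschitz.

**Lemma 9.** *For every $\varepsilon>0$, there are integers $q$ and $F$ for which the following problem is NP-hard. We are given a universe $X$ and sets $S_{i,a}\subseteq X$, indexed by $i\in[N]$ and $a\in\mathbb Z_q$, where $N\ge2$. Each set has size $|X|/N$. We are also given a map $\chi:[N]\to[F/q]$. The set $S_{i,a}$ has the color $(\chi(i),a)$, and sets of equal color are disjoint. The task is to distinguish two cases.*

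- *Yes: for some $\varphi:[N]\to\mathbb Z_q$, the sets $S_{i,\varphi(i)}$ partition $X$.*
- *No: for all numbers $x_S\in[0,1]$ and a uniformly random $e\in X$,*
$$\mathbb E_e\Big[1-\prod_{S\ni e}(1-x_S)\Big]\le g\Big(\frac1N\sum_Sx_S\Big)+\varepsilon. \tag{3}$$

Sets with different indices count as different. We number the colors $1,\dots,F$ and write $\mathrm{col}(S)$ for the color of $S$. The proof is in Section 5.

Next, we translate consistency conditions into demands. Suppose that the modes are divided into $\Gamma$ *classes*, and that each class has a *level* in $[K]$, where $K\ge2$. Every mode has a *label* in $[m]$. From each class of smaller level, it *requests* a number in $\{0,\dots,m\}$.

A set of modes is *consistent* if it satisfies two conditions:

- It has at most one mode of each level.
- For any two of its modes, the one of larger level requests the label of the other from the other's class.

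**Lemma 10.** *In time polynomial in $m$, $K$, $\Gamma$ and the number of modes, one can define demands for $2\Gamma+K$ resources such that a set of modes fits the capacities if and only if it is consistent.*

*Proof.* We use the capacity $R:=K^{m+1}$ and normalize afterward. For each level, one resource is fully demanded by the modes of that level.

Each class receives two more resources. A mode of this class with label $\lambda$ demands $R-(K-1)K^\lambda$ and $R-(K-1)K^{m-\lambda}$ of them. A mode of larger level that requests $\lambda'$ from this class demands $K^{\lambda'}$ and $K^{m-\lambda'}$. All other demands are zero.

Consider a set with at most one mode per level. If it has no mode of the class, both loads are at most $K\cdot K^m=R$. Suppose it has one, with label $\lambda$. If all requests equal $\lambda$, both loads are at most $R$. A single request $\lambda'>\lambda$ overloads the first resource, and a single request $\lambda'<\lambda$ overloads the second. ∎

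In both reductions, every job belongs to one of $K$ levels, and jobs of equal level cannot overlap. The jobs of level $t$ have processing time $\ell_t$ in every mode, and their total processing time is $1$. Each ratio $\ell_t/\ell_{t+1}$ is an integer greater than $1$.

Take a schedule with makespan $M$ and align it by Lemma 5. Its intervals are then nested or disjoint. Let the parent of a job be the shortest job whose interval properly contains its own. This gives a forest with two properties:

- **(F1)** Every job can run in parallel with its ancestors and has a larger level than they do.
- **(F2)** The children of a job $j$ have total processing time at most $p(j)$.

The *span* of a forest is the total processing time of its roots. Here it is at most $2M$. The *depth* of a job is its number of proper ancestors. By (F2), any set of jobs in which none is an ancestor of another has total processing time at most the span. In particular, this holds for the jobs of any one depth.

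### 3.2 The Instance

Let $K:=\lfloor d/3\rfloor\ge d/4$, and take a covering instance from Lemma 9 with $\varepsilon:=1/K^2$. We may assume that every element lies in some set, since otherwise we know that we are in the no-case.

We define numbers $B_1,\dots,B_K$ and sets $\Omega_0,\dots,\Omega_K$ of *tests* by induction. A test in $\Omega_t$ is a table. For every $s<t$ and every color sequence of length $s$, it has one entry $(e,b)\in X\times[B_{s+1}]$. Thus $|\Omega_0|=1$. We set
$$B_t:=|\Omega_{t-1}|,\qquad \ell_t:=\prod_{s\le t}\frac1{NB_s},\qquad \ell_0:=1 .$$

Build a tree of depth $K$ in which a node $u$ of depth $t-1$ has a child $(u,S,b)$ for every set $S$ and every $b\in[B_t]$. The *address* of a node is the sequence of colors of the sets on its path from the root.

Every test *reaches* the root. It reaches $(u,S,b)$ if it reaches $u$ and its entry at the address of $u$ is $(e,b)$ for some $e\in S$. A uniformly random test from $\Omega_{t'}$, where $t'\ge t$, reaches a given node of depth $t$ with probability $\ell_t$.

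Level $t$ has $1/\ell_t$ jobs of length $\ell_t$. Each of them carries a test from $\Omega_{t-1}$, and all tests are used equally often. This is possible because $B_t$ divides $1/\ell_t$. A job has one mode for every node of depth $t$ whose parent is reached by its test.

Apply Lemma 10 with one class per level. A mode is labeled by its node and requests the ancestors of this node. With $3K\le d$ resources, jobs can now run in parallel exactly if their levels are distinct and their nodes lie on one path from the root. Since $K$ and $F$ are constants, the instance has polynomial size.

### 3.3 Bounding the Makespan

**Lemma 11.** *In the yes-case, $\mathrm{OPT}\le1$.*

*Proof.* Call a node *good* if all sets on its path belong to the partition. A good node of depth $t-1$ has $NB_t=\ell_{t-1}/\ell_t$ good children. Give the root the interval $[0,1)$, and divide the interval of each good node evenly among its good children.

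Every test in $\Omega_{t-1}$ reaches exactly one good node of depth $t-1$. Each such node is reached by the tests of $\ell_{t-1}/\ell_t$ jobs of level $t$. Assign these jobs bijectively to its good children, and run each job in the mode and interval of its node. At any time, the nodes in use lie on one path. ∎

**Lemma 12.** *In the no-case, $\mathrm{OPT}\ge\sqrt K/16$.*

*Proof.* Consider the forest of a schedule with makespan $M$. Let $u(j)$ be the tree node of the mode of $j$. If $j'$ is a child of $j$ in the forest, then $u(j')$ lies properly below $u(j)$.

Draw $\omega\in\Omega_K$ uniformly. Let $E_h(j)$ be the event that $\omega$ reaches $u(j')$ for some descendant $j'$ at distance $h$ from $j$ in the forest. Define $f_h:=\frac4{h+4}+h\varepsilon$. Since $g(\frac4{h+3})\le\frac4{h+4}$, we have $g(f_{h-1})+\varepsilon\le f_h$.

**Claim.** $\Pr[E_h(j)]\le f_h\,p(j)$ *for all $j$ and $h\ge 0$.*

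*Proof.* For $h=0$, equality holds. Let $h\ge1$, and let $j$ have level $t$ and node $u$. We may assume that $j$ has children, so $t<K$.

Fix a child $u'=(u,S,b)$ of $u$ in the tree. Consider those children $j'$ of $j$ whose nodes lie at or below $u'$, and let $P_{S,b}$ be their total processing time. Let $x_{S,b}$ be the probability that $E_{h-1}(j')$ occurs for one of them, given that $\omega$ reaches $u'$. By induction and (F2),
$$x_{S,b}\le f_{h-1}P_{S,b}/\ell_{t+1},\qquad \sum_{S,b}P_{S,b}\le\ell_t .$$
Hence the average of $\frac1N\sum_Sx_{S,b}$ over $b\in[B_{t+1}]$ is at most $f_{h-1}$.

Condition on $\omega$ reaching $u$ and on its entry $(e,b)$ at the address of $u$. The reached children are the nodes $(u,S,b)$ with $S\ni e$. These sets have distinct colors. So what $\omega$ reaches below them depends on disjoint parts of its table, and these outcomes are independent. By (3) and the concavity and monotonicity of $g$,
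$$\frac{\Pr[E_h(j)]}{\ell_t}=\mathbb E_b\,\mathbb E_e\Big[1-\prod_{S\ni e}(1-x_{S,b})\Big]\le g(f_{h-1})+\varepsilon\le f_h. \qquad ◁$$

The jobs of depth at most $h$ have total processing time at most $2M(h+1)$. A job of larger depth has a proper ancestor $j'$ of depth $h$, and its test reaches $u(j')$.

By the claim, summed over the roots, a random test reaches the node of a job of depth $h$ with probability at most $2Mf_h$. The tests of each level are uniformly distributed. So in each level, the jobs of depth greater than $h$ have total processing time at most $2Mf_h$. It follows that
$$K\le2M(h+1+Kf_h).$$
For $h=\lceil2\sqrt K\rceil$, the bracket is at most $4\sqrt K+4\le8\sqrt K$. ∎

The optimum is thus either at most $1$ or at least $\sqrt d/32$. Moreover, $p_{\max}=1/N$, so the term $\beta p_{\max}$ is negligible for large $N$. Covering instances with bounded $N$ can be solved by enumeration. This proves Theorem 2.

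## 4 A Polynomial Lower Bound for Rigid Jobs

Take a covering instance from Lemma 9 with $\varepsilon:=1/24$. Now $q$ and $F$ are absolute constants. Fix an integer $\theta\ge2$ such that
$$C:=\tfrac{15}{16}\,2^\theta\ge q .$$

### 4.1 The Instance

By induction on $k$, we define a set $\mathcal J_k$ of rigid jobs with $2^k$ levels, a symmetric *compatibility* relation between distinct jobs, and a set $\Omega_k$ of tests. Each test *accepts* certain jobs. These tests are not the ones of Section 3.

The set $\mathcal J_0$ has one job, of level $1$ and length $1$. The set $\Omega_0$ has one test, which accepts this job. For the step from $k$ to $k+1$, let $Z:=Nq|\Omega_k|$.

**Jobs.** The set $\mathcal J_{k+1}$ contains two kinds of jobs.

- For $a\in\mathbb Z_q$ and $j\in\mathcal J_k$, there is a *long* job $(a,j)$ with *tag* $a$. It has length $p(j)/q$ and the level of $j$.
- For $i\in[N]$, $c\in\mathbb Z_q$, $\omega\in\Omega_k$ and $j\in\mathcal J_k$, there is a *short* job $(i,c,\omega,j)$ with tag $(i,c,\omega)$. It has length $p(j)/Z$ and the level of $j$ plus $2^k$.

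**Compatibility.** Two jobs of the same kind are compatible if their tags agree and their last components are compatible in $\mathcal J_k$. A long job $(a,j)$ and a short job $(i,c,\omega,j')$ are compatible if $\omega$ accepts $j$.

**Tests.** Let $\Omega_{k+1}:=\mathbb Z_q\times\Omega_k\times X\times\Omega_k^F$. The test $(a,\omega,e,\omega_1,\dots,\omega_F)$ accepts exactly the following jobs:

- the long jobs $(a,j)$ such that $\omega$ accepts $j$;
- the short jobs $(i,c,\omega,j)$ such that $S:=S_{i,a-c}$ contains $e$ and $\omega_{\mathrm{col}(S)}$ accepts $j$.

For fixed $k$, the construction has polynomial size. By induction, every level has total processing time $1$, and jobs of equal level have equal length and are incompatible.

Let $\ell_{\max}$ and $\ell_{\min}$ be the extreme lengths in $\mathcal J_k$. Since $N$ divides $|X|$, both $1/\ell_{\max}$ and $\ell_{\min}|\Omega_k|$ are integers, again by induction. The length ratio between the last long level and the first short level of $\mathcal J_{k+1}$ is $N\ell_{\min}|\Omega_k|/\ell_{\max}$, an integer greater than $1$. So the lengths have the form required in Section 3.1.

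**Lemma 13.** *For $k\ge1$, one can define demands for at most $3(2F)^k$ resources such that a set of jobs from $\mathcal J_k$ can run in parallel if and only if they are pairwise compatible.*

*Proof.* We define classes recursively, starting with one class for $\mathcal J_0$. The class of a long job $(a,j)$ is determined by $a$ and the class of $j$. The class of a short job $(i,c,\omega,j)$ is determined by $\chi(i)$, $c$ and the class of $j$. There are at most $(q+F)^k\le(2F)^k$ classes, and each lies within one level.

First, every test accepts at most one job of each class. For long jobs, this is immediate by induction. For short jobs, the test and the class determine $\omega$, $c$ and the color of $S_{i,a-c}$. At most one set of this color contains $e$. This determines $i$, and induction determines $j$.

Second, every job is compatible with at most one job in each class of smaller level. For classes of its own kind, this follows by induction. For a short job and a class of long jobs, it follows from the first statement.

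Give the jobs distinct labels. From each class of smaller level, a job requests the label of its compatible job, or $0$ if there is none. Lemma 10 completes the proof. ∎

### 4.2 Bounding the Makespan

**Lemma 14.** *In the yes-case, $\mathcal J_k$ has a feasible schedule within $[0,1)$.*

*Proof.* We prove a stronger statement by induction. In addition to the schedule, $[0,1)$ can be divided into equal intervals, one for each test, such that every test accepts all jobs processed during its interval. This is clear for $k=0$.

For $k+1$, divide $[0,1)$ into $q$ equal parts. In part $a$, run the long jobs with tag $a$ as a scaled copy of the schedule for $\mathcal J_k$. Divide the interval of each test $\omega$ in this copy into $N$ equal parts. In part $i$, run the short jobs with tag $(i,a-\varphi(i),\omega)$ as another scaled copy. Every tag occurs exactly once, and simultaneous jobs are compatible.

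In this last copy, consider the interval of a test $\omega'\in\Omega_k$. Divide it evenly among the tests $(a,\omega,e,\omega_1,\dots,\omega_F)$ with $e\in S:=S_{i,\varphi(i)}$ and $\omega_{\mathrm{col}(S)}=\omega'$. The sets $S_{i,\varphi(i)}$ partition $X$ and have equal size. Hence every test receives exactly one interval, and all intervals have equal length. The test accepts all jobs processed there. ∎

For the no-case, a *forest for $\mathcal J_k$* is any forest on a subset of $\mathcal J_k$ that satisfies (F1) and (F2). The *rank* $\rho(\omega)$ of a test is the largest number of jobs on a path that starts at a root and contains only jobs accepted by $\omega$. It is $0$ if there is no such path.

**Lemma 15.** *In the no-case, every forest for $\mathcal J_k$ with span $\tau$ satisfies*
$$\mathbb E_{\omega\in\Omega_k}\big[\rho(\omega)^\theta\big]\le C^k\tau, \tag{4}$$
$$\sum_jp(j)\,\mathrm{depth}(j)^\theta\le q(2C)^k\tau, \tag{5}$$
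*where $\omega$ is uniform and the sum runs over the jobs of the forest.*

*Proof.* Both statements are clear for $k=0$. Consider a forest for $\mathcal J_{k+1}$. Write $\tau=\tau_L+\tau_S$, where $\tau_L$ counts the long roots and $\tau_S$ the short roots.

By (F1), a path from a root first has long jobs with a common tag and then short jobs with a common tag. Either part may be empty. We split the forest into the following induced *pieces*:

- $\mathcal F_a$ contains the long jobs with tag $a$.
- $\mathcal F_{a,i,c,\omega}$ contains the short jobs with tag $(i,c,\omega)$ whose root is a long job with tag $a$.
- $\mathcal F_{*,i,c,\omega}$ contains the short jobs with tag $(i,c,\omega)$ whose root is short.

After removing the tags and multiplying the lengths by $q$ or $Z$, each piece is a forest for $\mathcal J_k$. We denote its rank function and its rescaled span by $\rho$ and $\tau$ with the same subscripts. By (F2),
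$$\sum_a\tau_a=q\tau_L,\qquad\sum_{a,i,c,\omega}\tau_{a,i,c,\omega}\le Z\tau_L,\qquad\sum_{i,c,\omega}\tau_{*,i,c,\omega}=Z\tau_S. \tag{6}$$

To prove (4), draw a uniform test $(a,\omega,e,\omega_1,\dots,\omega_F)$. We bound the contributions of the two kinds of roots separately.

*Case 1: Paths with a short root.* The test can accept a job of $\mathcal F_{*,i,c,\omega'}$ only if $\omega=\omega'$ and $e\in S_{i,a-c}$. This has probability $q/Z$. Given $a$, $\omega$ and $e$, the relevant component $\omega_{\mathrm{col}(S_{i,a-c})}$ is still uniform. By induction and (6), these paths contribute at most
$$\frac qZ\sum_{i,c,\omega'}C^k\tau_{*,i,c,\omega'}=qC^k\tau_S\le C^{k+1}\tau_S .$$

*Case 2: Paths with a long root.* Fix $a$ and $\omega$. The map $(i,c)\mapsto S=S_{i,a-c}$ is a bijection onto the sets. Define
$$u:=\rho_a(\omega)^{\theta/2},\qquad Y_S:=\rho_{a,i,c,\omega}(\omega_{\mathrm{col}(S)})^{\theta/2},\qquad Y:=\max_{S\ni e}Y_S,\qquad \eta:=\frac1N\sum_S\mathbb E\,Y_S^2 ,$$
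where an empty maximum is $0$. An accepted path has at most $u^{2/\theta}+Y^{2/\theta}$ jobs. By convexity, the $\theta$-th power of this number is at most $2^{\theta-2}(u+Y)^2$.

**Claim.** $\mathbb E\,Y^2\le\eta$ *and* $\mathbb E\,Y\le\frac78\sqrt\eta$.

*Proof.* The first bound holds because each set contains $e$ with probability $1/N$. For the second, we may assume $\eta>0$. Let $y(s):=\frac1N\sum_S\Pr[Y_S>s]$, so that $\int_0^\infty s\,y(s)\,ds=\eta/2$.

The sets containing a given element have distinct colors, so their variables $Y_S$ are independent. The union bound and (3) give
$$\Pr[Y>s]\le\min\{y(s),\,g(y(s))+\varepsilon\}.$$
For all $z\in[0,1]$ and $y\ge0$, we have $g(y)\le zy+(1-z)^2$. Use this with $z=s/\sqrt\eta$ when $s\le\sqrt\eta$. For larger $s$, use $y(s)\le s\,y(s)/\sqrt\eta$. Then
$$\mathbb E\,Y\le\int_0^\infty\frac{s\,y(s)}{\sqrt\eta}\,ds+\int_0^{\sqrt\eta}\Big(\big(1-\tfrac s{\sqrt\eta}\big)^2+\varepsilon\Big)ds=\Big(\frac12+\frac13+\frac1{24}\Big)\sqrt\eta=\frac78\sqrt\eta. \qquad ◁$$

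By the claim,
$$2^{\theta-2}\,\mathbb E(u+Y)^2\le2^{\theta-2}\big(u^2+\tfrac74u\sqrt\eta+\eta\big)\le2^{\theta-2}\cdot\tfrac{15}8(u^2+\eta)=\tfrac C2(u^2+\eta).$$
By induction and (6), the averages of $u^2$ and of $\eta$ over $(a,\omega)$ are each at most $C^k\tau_L$. So Case 2 contributes at most $C^{k+1}\tau_L$. Adding the two cases proves (4).

For (5), let $D:=q(2C)^k$. By induction and (6), the long jobs contribute at most $D\tau$. The depth of a short job is $h_1+h_2$, where $h_1$ counts its long ancestors and $h_2$ is its depth within its piece. Again by induction and (6), $\sum p(j)h_2(j)^\theta\le D\tau$ over the short jobs.

If a short job has tag $(i,c,\omega)$, then $\omega$ accepts the last components of all its long ancestors. Hence $h_1^\theta\le\sum_a\rho_a(\omega)^\theta$. The short jobs with a given $\omega$ have total processing time at most $2^k/|\Omega_k|$. By (4) for $k$,
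$$\sum p(j)h_1(j)^\theta\le2^k\sum_a\mathbb E_\omega\,\rho_a(\omega)^\theta\le2^kC^kq\tau_L\le D\tau .$$
Since $(h_1+h_2)^\theta\le2^{\theta-1}(h_1^\theta+h_2^\theta)$, the whole sum in (5) is at most $(1+2^\theta)D\tau\le2CD\tau$. ∎

*Proof of Theorem 3.* Let $k$ be maximal with $3(2F)^k\le d$. Then $K:=2^k=d^{\Omega(1)}$. Equip $\mathcal J_k$ with the demands from Lemma 13. In the yes-case, $\mathrm{OPT}\le1$ by Lemma 14.

In the no-case, take the forest of an optimal schedule. Its span is $\tau\le2\,\mathrm{OPT}$, and its jobs have total processing time $K$. If $\tau\ge K/2$, then $\mathrm{OPT}\ge K/4$.

Otherwise, $\lfloor K/(2\tau)\rfloor\ge K/(4\tau)$, and the jobs of depth at least $\lfloor K/(2\tau)\rfloor$ have total processing time at least $K/2$. By (5),
$$\frac K2\Big(\frac K{4\tau}\Big)^\theta\le q(2C)^k\tau=q\Big(\frac{15}{16}\Big)^kK^{\theta+1}\tau .$$
Thus $\tau^{\theta+1}\ge(16/15)^k/(2q\,4^\theta)$. In both cases,
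$$\mathrm{OPT}=\Omega(K^\gamma),\qquad\text{where }\gamma:=\frac{\log_2(16/15)}{\theta+1}>0 .$$
For a suitable absolute constant $c>0$ and all large $d$, this exceeds $2d^c$.

To handle the additive term, take $z>\beta$ copies of the instance and make jobs from different copies incompatible. The copies can share their classes in Lemma 13, so no further resources are needed. The optimum is multiplied by $z$, while $p_{\max}\le1$. An algorithm as in the theorem would therefore distinguish the two cases. ∎

*Proof of Corollary 4.* In $\mathcal J_k$, at most $2^k$ jobs are pairwise compatible. For the lower bound, choose $k=\lfloor\log_2m\rfloor$ and let the incompatible pairs be the conflicts.

For the upper bound, run the algorithm of Section 2, treating every job as wide with size $2p(j)$. These sizes sum to at most $2mT$, which replaces (1). In $\mathrm{Dense}$, replace the vector $b$ by the set of background jobs. A job may join this set if the result is conflict-free and has at most $m$ members. The proof of Lemma 6 carries over, since it only uses that subsets of feasible sets are feasible. ∎

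## 5 Proof of Lemma 9: The Covering Problem

We use the following form of the PCP theorem [1] with parallel repetition [20]; see [11] or [21, Section 2].

**Theorem (Label Cover).** *For every $\delta>0$, there are constants $q,q',\Delta$ for which the following problem is NP-hard. We are given a biregular bipartite graph on $[N]\cup W$ with degrees at most $\Delta$, and a map $\pi_{iw}:\mathbb Z_q\to[q']$ for every edge $iw$. Labelings $\varphi:[N]\to\mathbb Z_q$ and $\varphi':W\to[q']$ satisfy this edge if $\pi_{iw}(\varphi(i))=\varphi'(w)$. The task is to distinguish whether all edges can be satisfied or at most a $\delta$ fraction.*

Let $\Lambda:=\lceil8/\varepsilon\rceil$ and $\delta:=\varepsilon/(2\Lambda^2)$. The universe $X$ consists of all tuples $(w,i_1,i_2,z)$, where $i_1$ and $i_2$ are neighbors of $w\in W$, possibly equal, and $z:[q']\to\{1,2\}$. Such a tuple belongs to $S_{i,a}$ if
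$$i_t=i\quad\text{and}\quad z(\pi_{iw}(a))=t\qquad\text{for some }t\in\{1,2\}.$$
For a uniform tuple, the events for $t=1$ and $t=2$ are disjoint. By biregularity, each has probability $1/(2N)$. Hence $|S_{i,a}|=|X|/N$.

Choose $\chi:[N]\to[\Delta^2]$ greedily so that vertices with a common neighbor receive different values, and set $F:=q\Delta^2$. Sets of equal color are then disjoint.

If $\varphi,\varphi'$ satisfy all edges, then $(w,i_1,i_2,z)$ lies in $S_{i,\varphi(i)}$ exactly for $i=i_t$ with $t=z(\varphi'(w))$. This gives the yes-case. Now suppose that at most a $\delta$ fraction of the edges can be satisfied.

**Claim.** *Any $yN$ of the sets cover at most a fraction $g(y)+\varepsilon$ of $X$.*

*Proof.* We may assume $y\le2$. Let $L(i)$ be the set of labels $a$ for which $S_{i,a}$ is chosen. Call a triple $(w,i_1,i_2)$ *agreeing* if $\pi_{i_1w}(L(i_1))$ and $\pi_{i_2w}(L(i_2))$ intersect.

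We first show that a uniform triple agrees with probability at most $\varepsilon$. One of its two lists is longer than $\Lambda$ with probability at most $4/\Lambda$. Let $\xi$ be the probability that the triple agrees and both lists have length at most $\Lambda$.

Label every $i$ with a random member of $L(i)$. Independently, label every $w$ with the projection of a random member of the list of a random neighbor. Where a list is empty, use any label. In expectation, this satisfies at least a fraction $\xi/\Lambda^2$ of the edges. So $\xi\le\Lambda^2\delta$, and the probability of agreement is at most $4/\Lambda+\Lambda^2\delta\le\varepsilon$.

For an edge $iw$, define $c_{iw}:=1-2^{-|\pi_{iw}(L(i))|}\le|L(i)|/2$. Given a triple, a uniform $z$ yields an element covered through index $t$ with probability $c_{i_tw}$. If the triple does not agree, these two events are independent.

Let $c_w$ be the average of $c_{iw}$ over the neighbors of $w$. Then $\mathbb E_wc_w\le y/2\le1$. Given $w$, the vertices $i_1$ and $i_2$ are independent. Hence the covered fraction is at most
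$$1-\mathbb E_w(1-c_w)^2+\varepsilon\le1-(1-y/2)^2+\varepsilon=g(y)+\varepsilon. \qquad ◁$$

Finally, choose every set $S$ independently with probability $x_S$. The left side of (3) is the expected covered fraction. The claim and the concavity of $g$ give (3). ∎

## 6 Conclusion

For a fixed number $d$ of resources, we reduced the approximation ratio from linear in $d$ to $O(\sqrt d)$. For moldable jobs, this is optimal up to a constant factor unless $\mathrm P=\mathrm{NP}$, in both the absolute and the asymptotic sense. For rigid jobs, the best ratio is also polynomial in $d$, which separates the problem from vector bin packing.

The main remaining question is whether the exponent for rigid jobs is $1/2$ or smaller. The exact ratios for small $d$ are not settled by our results. This includes the case of moldable jobs with one resource raised in [16].
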